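# Differential lattices beyond Young and Fibonacci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Stanley introduced differential posets in 1988, the only known differential lattices have been products of Young's lattice and the Fibonacci lattices. We show that other $r$-differential lattices exist for every $r\ge2$. There are exactly five $2$-differential lattices, infinitely many irreducible $r$-differential lattices for each $r\ge3$, and continuum many $r$-differential lattices for each $r\ge7$. We also disprove the Miller–Reiner conjecture on Smith normal forms.

## 1. Introduction

A locally finite graded poset with least element $0$ and finite ranks is *$r$-differential* if its up and down operators satisfy $DU-UD=rI$ [S]. This relation yields a Robinson–Schensted correspondence [F], and it has prompted a long search for analogues of Young's lattice $Y$. Many analogues, such as van Willigenburg's composition posets [vW], take $U$ and $D$ from two different graphs. We study the most restrictive setting, a single lattice.

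Write $u(x)$ and $d(x)$ for the numbers of upper and lower covers of $x$. A locally finite lattice with $0$ is $r$-differential if and only if it is modular and $u(x)=d(x)+r$ for all $x$ [S]. A lattice is *irreducible* if it is not a nontrivial direct product.

**Previous results.** Stanley's first problem [S, §6] asks for a classification of differential posets. There are uncountably many [L], but lattices appeared to be rigid. The only known ones were products of $Y$ and the Fibonacci lattices $Z(s)$. The only distributive ones are the powers $Y^r$ [S]. Byrnes [By] answered a question of Stanley by proving that $Y$ and $Z(1)$ are the only $1$-differential lattices; see also Qing [Q]. To my knowledge, the existence of further lattices was open for every $r\ge2$.

**Theorem A.**

1. For every $r\ge2$ there is an irreducible $r$-differential lattice $W(r)\not\cong Z(r)$.
2. Up to isomorphism there are exactly five $2$-differential lattices:
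$$Y^2,\qquad Y\times Z(1),\qquad Z(1)^2,\qquad Z(2),\qquad W(2).$$
3. For every $r\ge3$ there are infinitely many irreducible $r$-differential lattices with pairwise different rank generating functions.
4. For every $r\ge7$ there are $2^{\aleph_0}$ isomorphism classes of $r$-differential lattices. Every finite projective plane is the interval below the join of the atoms in some differential lattice.

Stanley and Zanello [SZ] had embedded projective planes in differential posets, but not in lattices. Part 4 uses published results on buildings. Parts 1–3 use only standard lattice theory and Byrnes's theorem.

Miller and Reiner [MR] conjectured that in every differential poset $DU_n+XI$ has a Smith normal form over $\mathbb Z[X]$, and that $U_n$ has torsion-free cokernel. Here the subscript denotes restriction to rank $n$. The Smith form conjecture is known for $Z(r)$ [MR], for $Y$ [CS], and for a wider class [Sh].

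**Theorem B.** Both conjectures fail for an $8$-differential poset.

## 2. The constructions

Unless stated otherwise, lattices are locally finite and have a least element.

### 2.1. Stacking modular lattices

**Lemma 2.1.** Let $M_1,M_2,\dots$ be modular lattices, and let $f_i:M_{i+1}\to M_i$ preserve $0$ and joins. The finitely supported sequences $(x_i)$ with $f_i(x_{i+1})\le x_i$ form a modular lattice. Its covers are the pairs that differ by a cover in one coordinate.

*Proof.* The set is closed under coordinatewise joins. It is closed under meets because the $f_i$ are monotone. So it is a sublattice of a modular lattice.

Let $x<y$ first differ in coordinate $i$, and replace $x_i$ by an upper cover $x_i'\le y_i$. The constraints still hold, since $f_{i-1}(x_i')\le y_{i-1}=x_{i-1}$ when $i>1$. This describes the covers. ∎

Let $Y(M)$ be the lattice of finitely supported sequences $x_1\ge x_2\ge\cdots$ in $M$. Thus $Y(\mathbb N)=Y$. Call $M$ *$r$-balanced* if it is modular, every element has $r$ upper covers, and every interval has as many atoms as coatoms.

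**Proposition 2.2.** If $M$ is $r$-balanced, then $Y(M)$ is an $r$-differential lattice.

*Proof.* By Lemma 2.1,
$$u(x)=r+\sum_i\#\{\text{atoms of }[x_{i+1},x_i]\},\qquad d(x)=\sum_i\#\{\text{coatoms of }[x_{i+1},x_i]\}.\qquad∎$$

For example, the finite subgroups of $(\mathbb Q_p/\mathbb Z_p)^m$ form a $(1+p+\dots+p^{m-1})$-balanced lattice, by duality of finite abelian groups.

### 2.2. The lattices $W(r)$

Let $T$ be a locally finite tree with root $o$, and put $|v|=\operatorname{dist}(o,v)$. Order the pairs $(v,n)\in T\times\mathbb Z$ with $n\equiv|v|\pmod 2$ by
$$(v,n)\le(w,m)\iff \operatorname{dist}(v,w)\le m-n.$$

This is a modular lattice (cf. [H, §3]). Indeed, take two incomparable pairs and put $\delta=\operatorname{dist}(v,w)$ and $e=(\delta+m-n)/2$. Let $v'$ be the vertex at distance $e$ from $v$ on the geodesic to $w$. From any vertex, the geodesic to at least one of $v,w$ passes through $v'$. Hence the join is $(v',n+e)$. Dually, the meet exists and has height $m-e$, so the height satisfies the modular identity.

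The *cone* $C(T)$ consists of the pairs above $(o,0)$.

Let $T_c$ be the rooted tree in which every vertex has $c$ children. In $C(T_c)$ put
$$t_k=(o,2k),\qquad \lceil(v,n)\rceil=\frac{n+|v|}2,\qquad \lfloor(v,n)\rfloor=\frac{n-|v|}2 .$$
Then $x\le t_k$ if and only if $\lceil x\rceil\le k$, and $x\ge t_k$ if and only if $\lfloor x\rfloor\ge k$. In particular, $x\mapsto t_{\lceil x\rceil}$ preserves joins.

A move to an upper or lower cover is *inward* if $v$ moves to its parent, and *outward* if $v$ moves to a child. Each move changes exactly one of the two statistics:

| | inward | outward |
|---|---|---|
| up | floor $+1$ | ceiling $+1$ |
| down | ceiling $-1$ | floor $-1$ |

Define $W(c)$ to be the set of finitely supported sequences in $C(T_c)$ whose *gaps*
$$g_i=\lfloor x_i\rfloor-\lceil x_{i+1}\rceil$$
are all nonnegative. It is a modular lattice by Lemma 2.1.

Inward moves are never obstructed, so they contribute equally to $u$ and $d$. The $c$ outward down moves in coordinate $i$ are available exactly when $g_i>0$. So are the $c$ outward up moves in coordinate $i+1$. This leaves the $c$ outward up moves in coordinate $1$. Hence **$W(c)$ is $c$-differential**.

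Concretely, $(\lceil x_1\rceil,\lfloor x_1\rfloor,\lceil x_2\rceil,\dots)$ is a partition. An element of $W(c)$ is thus a Young diagram in which each column of odd height has one of $c$ colours. The rank generating function is
$$\prod_{b\ge1}\frac1{(1-cX^{2b-1})(1-X^{2b})}.$$

### 2.3. Infinitely many lattices for $r\ge3$

Let $c=r-1\ge2$. Let $S$ be the $r$-regular tree, oriented towards an end so that every vertex has one parent and $c$ children. Let $h:S\to\mathbb Z$ vanish at $o$ and increase by $1$ from parent to child. On $C(S)$ put
$$\varphi(v,n)=(n+h(v))/2.$$
Exactly $c$ upper covers of any element raise $\varphi$ by $1$, and the remaining one preserves it.

In the join formula above, $h(v')=\max(h(v)-e,\ h(w)-\delta+e)$. Therefore $\varphi(x\vee y)=\max(\varphi(x),\varphi(y))$.

The lattice $C(S)$ is $r$-balanced. An interval from $(v,n)$ to $(w,m)$ is a chain if $m-n=\operatorname{dist}(v,w)$, and otherwise it has $r$ atoms and $r$ coatoms.

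For $k\ge1$, let $H_k$ consist of the finitely supported sequences with $x_1,\dots,x_k\in C(T_c)$ and $x_{k+1},x_{k+2},\ldots\in C(S)$ such that
$$\lfloor x_i\rfloor\ge\lceil x_{i+1}\rceil\ \ (i<k),\qquad \lfloor x_k\rfloor\ge\varphi(x_{k+1}),\qquad x_i\ge x_{i+1}\ \ (i>k).$$
Lemma 2.1 applies. Cancel up moves against down moves as in §2.2 for $i\le k$, and as in Proposition 2.2 for $i>k$. There remain the $c$ outward up moves in coordinate $1$ and the $\varphi$-preserving up move in coordinate $k+1$. Hence **$H_k$ is $r$-differential**.

To count its elements, choose the coordinates from last to first. Above any element of $C(S)$ there are $c^j$ elements with rank larger by $i+j$ and $\varphi$ larger by $j$. They correspond to the depth-$j$ descendants of the $i$th ancestor. In $C(T_c)$ there are $c^j$ elements with a given floor and with ceiling larger by $j$. So the rank generating function of $H_k$ is
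$$F_k=\prod_{b=1}^k\frac1{(1-cX^{2b-1})(1-X^{2b})}\ \prod_{b\ge1}\frac1{(1-X^b)(1-cX^{b+2k})}.$$
Since $F_{k+1}/F_k=(1-cX^{2k+2})/(1-X^{2k+2})$, these series are pairwise different.

**Proof of Theorem A(1) and A(3).** Call two Hasse edges *linked* if they are equivalent under the relation generated by being opposite sides of a diamond. All edges of a length-two interval with at least three middle elements are linked.

In a direct product, linked edges belong to the same factor. So do all edges below a join-irreducible element. For irreducibility it suffices to show that all atoms belong to one factor.

Let $p\neq p'$ be atoms in the first coordinate $C(T_c)$, where $c\ge2$. The edge $(0,p')$ is linked to $(p,t_1)$. The latter is linked to an outward edge $(p,p_1)$, and $p_1$ is join-irreducible. So $p$ and $p'$ belong to the same factor, and $W(c)$ is irreducible.

The lattice $H_k$ has one further atom $p''$. Let $x=(t_1,\dots,t_1,0,\dots)$ have $k$ nonzero coordinates. Its $r$ covers in coordinate $k+1$ are the middle elements of a length-two interval. One of them is $x\vee p''$, and the others are join-irreducible. So $H_k$ is irreducible.

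Finally, in $Z(r)$ the upper covers of any element have a common cover. This fails at $(t_1,0,\dots)$ in $W(r)$. ∎

### 2.4. Buildings

We use the following results.

* (Hirai [H, §3].) An affine building $\Delta$ of type $\tilde A_2$ and finite order $q\ge2$ determines, and can be recovered from, a locally finite modular lattice $\mathcal L$ without least element. The map sending $x$ to the join $x^+$ of its upper covers is an automorphism. Its inverse sends $x$ to the meet $x^-$ of its lower covers. The intervals $[x,x^+]$ are the projective planes given by the vertex links.
* (Ronan [R].) Every finite projective plane occurs as a vertex link of an $\tilde A_2$-building.
* There are $2^{\aleph_0}$ pairwise nonisomorphic $\tilde A_2$-buildings of order $2$. This follows from the free construction of Barré and Pichot [BP], in which the type of the ball of radius $2$ can be prescribed at each vertex.

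**Proof of Theorem A(4).** Let $M$ be a principal filter of $\mathcal L$, and let $\rho$ be a rank function on $\mathcal L$. The atoms of $[x,y]$ are those of $[x,x^+\wedge y]$, and its coatoms are those of $[x\vee y^-,y]$. Both are intervals in projective planes of order $q$. They have the same length, because
$$\rho(y)-\rho(x\vee y^-)=3-\rho(x)+\rho(x\wedge y^-)=\rho(x^+\wedge y)-\rho(x).$$
So $M$ is $(q^2+q+1)$-balanced, and $Y(M)$ is a differential lattice. Its atoms span the plane at the chosen vertex. This plane is arbitrary, after reversing $\mathcal L$ if necessary.

All edges of $M$ are linked, and linked edges of $Y(M)$ change the same coordinate. Hence $M$ is the set of $x\in Y(M)$ such that every edge below $x$ is linked to an edge at $0$. Moreover, $\mathcal L$ is the direct limit of $M$ under $x\mapsto x^+$. So $Y(M)$ determines $\Delta$.

The same argument recovers $\Delta$ from $Y(M)\times Y^{s}$, using the atoms of the plane. Taking $q=2$ and $s=r-7$ gives $2^{\aleph_0}$ lattices. There are no more, since differential lattices are countable. ∎

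## 3. Local geometry of a differential lattice

Let $A(x)$ and $B(x)$ be the sets of upper and lower covers of $x$. If $[x,s]$ has length two and is not a chain, its middle elements form a *line* of both $A(x)$ and $B(s)$, with *top* $s$. A line is *thin* if it has two points, and *thick* otherwise.

We recall standard facts on modular lattices [Bi, Ch. IV].

* The lines make $A(x)$ a projective geometry, which is the direct sum ($\oplus$) of its *components*. Two points lie in the same component exactly when their line is thick.
* A component is an isolated point, a thick line, or a projective space with $1+q+\dots+q^{k-1}$ points, where $q\ge2$ and $k\ge3$.
* The tops of the lines through $y\in A(x)$ form a subspace $A(x)/y$ of $A(y)$. Joining with $y$ *projects* each line avoiding $y$ bijectively onto a line of this subspace.

The dual facts hold for $B(x)$. If a point in a component of the third kind lies on at most three lines, then the whole geometry is the Fano plane.

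For $z\lessdot x\lessdot y$, write $z\perp y$ if $[z,y]$ is not a chain. This is equivalent to $y\in A(z)/x$, and also to $z\in B(y)/x$. For an edge $x\lessdot y$ define
$$a(x,y)=u(x)-|A(x)/y|,\qquad \alpha(x,y)=u(y)-|A(x)/y|,$$
$$b(x,y)=d(y)-|B(y)/x|,\qquad \beta(x,y)=d(x)-|B(y)/x|.$$
For the three kinds of component containing $y$, the number $a$ equals $1$, the size of the line minus $1$, and $q^{k-1}$, respectively. In particular, if $a\ge2$, the component has at least $a+1$ points.

Since $u-d$ is constant, every edge satisfies
$$\alpha+\beta=a+b. \tag{E}$$
If $y$ is join-irreducible, this reads
$$a(x,y)=d(x)-1+\alpha(x,y). \tag{J}$$

Call $y\in A(x)$ *live* if $\alpha(x,y)>0$, and *dead* otherwise. Call a line or a pair of points in $A(x)$ *free* if it lies in no subspace $A(z)/x$ with $z\lessdot x$. A line through a join-irreducible point is free.

**Lemma 3.1.** Let $\ell$ be a line of $A(x)$ with top $s$, and let $y\in\ell$.

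(a) $\ell$ is free if and only if $B(s)=\ell$.

(b) $\alpha(y,s)$ is at least the number of live points of $\ell\setminus\{y\}$.

(c) Suppose $\ell$ is free. Let $\ell'\not\subseteq A(x)/y$ be a line of $A(y)$ through $s$, with top $w$. Then
$$a(s,w)\ge|\ell|-1-\#\{\text{dead points of }\ell'\setminus\{s\}\}. \tag{K}$$
Every point of $A(s)$ is such a top $w$ for some $y\in\ell$, or is join-irreducible, or is $s\vee y'$ with $y'\in A(x)$.

*Proof.* (a) Either condition fails exactly when $[z,s]$ is complemented for some $z\lessdot x$. For $y'\in B(s)\setminus\ell$, take $z=x\wedge y'$.

(b) If $w\in A(s)$ is perpendicular to two points of $\ell$, then $x$ is a meet of lower covers of $w$. So $[x,w]$ is complemented, and $w=s\vee y'$ for some $y'\in A(x)$.

Now let $w$ be the top of a line $\ell'\not\subseteq A(x)/y$ of $A(y)$ through $s$. Then $[x,w]$ contains a length-two interval that is a chain, so it is not complemented. Hence $y$ is the only point of $\ell$ perpendicular to $w$. Every live point of $\ell$ supplies such a $w$, which proves (b).

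(c) The preceding argument gives the last assertion, and also $B(w)/s=\{y\}$. So $\beta(s,w)=|\ell|-1$ and $b(s,w)=|\ell'|-1$. Apply (b) to $\ell'$ and use (E). ∎

Let $\iota(y)$ be the number of join-irreducible upper covers of $y$.

**Lemma 3.2.** Suppose two $r$-differential lattices are identified through rank $n+1$.

(a) For $x$ of rank $n$, they have the same free pairs and the same non-free lines in $A(x)$.

(b) If all lines agree for all $x$ of rank $n$, the identification extends to rank $n+2$.

(c) For $y$ of rank $n+1$, the number $\iota(y)-\sum_{x\lessdot y}a(x,y)$ is the same in both.

*Proof.* The subspace $A(z)/x$ and its lines are determined by the lines of $A(z)$. This gives (a).

Let $y\ne y'$ lie on a line $\ell\subseteq A(x)$ with top $w$. Then $B(w)$ consists of $\ell$ together with the elements of rank $n+1$ that do not cover $x$ but share a lower cover with each of $y,y'$. Indeed, such an element is the join of those two lower covers. So the lines determine all elements of rank $n+2$ that are not join-irreducible. The condition $u=d+r$ determines the rest. This gives (b).

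The same description shows that the sets $B(w)$ that are not lines agree in the two lattices. The other covers of $y$ are the join-irreducibles and the tops of free lines through $y$. The total number of lines of $A(x)$ through $y$ is $u(x)-a(x,y)$. Counting the covers of $y$ now gives (c). ∎

## 4. Classification for $r=2$

Let $L$ be a $2$-differential lattice with atoms $p,p'$, and put $t=p\vee p'$. Then $A(p)=\{t,p_1,p_2\}$, where $p_1,p_2$ are join-irreducible, and live by (J). This geometry is either a line or three isolated points. The same holds for $A(p')$.

### 4.1. The product case

**Proposition 4.1.** If $A(p)$ is not a line, then $L$ is a product of two $1$-differential lattices.

*Proof.* Put $I=\{x:x\not\ge p\}$ and $\bar x=x\vee p$. We claim that $\bar x$ is isolated in $A(x)$ for every $x\in I$.

Suppose $x$ is a counterexample of least rank $n$. Then $n\ge1$. For $z\in I$ of rank less than $n$, the set $A'(z)=A(z)\setminus\{\bar z\}$ is a subspace with $d(z)+1$ points.

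*Step 1: the geometry at $x$.* For each $z\lessdot x$, the point $\bar x$ is isolated in $A(z)/x$. So all other points of the component $\ell$ of $\bar x$ are join-irreducible. By (J), each lies on at most three lines.

If $A(x)$ were the Fano plane, then $A(z)/x=\{\bar x\}$ for each $z\lessdot x$. This forces $z=0$ and $u(x)=3$, which is absurd. Hence $\ell$ is a free line with $q+1\ge3$ points. Its top $s$ has $u(s)=q+3$.

The interval $[0,p_1\vee p_2]$ has $p$ as its only atom, so joining with $x$ maps it isomorphically onto an interval. Thus $x\vee p_1$ and $x\vee p_2$ form a thin line of $A(\bar x)$ disjoint from $A(x)/\bar x$. Both are live, by repeated use of Lemma 3.1(b).

Let $\ell_i$ be the line through $s$ and $x\vee p_i$, with top $s_i$. Then $\{s_1,s_2\}$ is thin, and we may assume $\ell_2$ is thin. By (K), the component of $s_2$ has at least $q+1$ points. So $s_1$ is isolated. By (K) again, $\ell_1\setminus\{s\}$ has at least $q-1$ dead points, besides the live point $x\vee p_1$.

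The lines of $B(\bar x)$ through $x$ are the pairs $\{x,\bar z\}$ with $z\lessdot x$. So $d(\bar x)=d(x)+1$, and (E) gives $\alpha(x,\bar x)=q+1$. The $q+1$ points outside $A(x)/\bar x$ include $x\vee p_2$ and all of $\ell_1\setminus\{s\}$. Hence $|\ell_1|=q+1$. Also $\ell_1$ is a whole component, since a larger component would have at least $q^2>q+1$ points outside that subspace.

Let $\tau\in\ell_1\setminus\{s\}$ be dead. Suppose $\bar z\perp\tau$ for some $z\lessdot x$. Since also $\bar z\perp x\vee p_1$, we get $\bar z\perp s$, contradicting $B(s)=\ell$. So $\tau$ is join-irreducible, and (J) gives $q=d(\bar x)-1=d(x)$.

Using (J) once more, we find that every counterexample $x$ of rank $n$ satisfies:

> $(*)$ $A(x)=\ell\oplus\{x'\}$, where the line $\ell$ consists of $\bar x$ and $d(x)\ge2$ live join-irreducible points.

*Step 2: infinite descent.* Keep $x$ and $q$ fixed. Call $v\in I$ *bad* in either of two cases:

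* $v=x$. In this case put $\Lambda=\ell$ and $v'=x'$.
* $v$ has rank at most $n-2$, and $A'(v)=\Lambda\oplus\{v'\}$ for a line $\Lambda$ of $q$ join-irreducible points.

Let $v$ be bad, so $d(v)=q$. Every $z\lessdot v$ is nonzero, so $A'(z)/v$ is nonempty. It contains neither $\bar v$ nor a join-irreducible point. Hence $A'(z)$ is a line with top $v'$. Therefore $B(v')/v=B(v)$ and $d(v')=q+b$, where $b=b(v,v')$. We show that $b=1$.

Put $G=A(v')$ if $v=x$, and $G=A'(v')$ otherwise. The line $\Lambda$ projects to a line $\Lambda'$ of $G$ with $b+1$ points outside it.

For join-irreducible $y\in\Lambda$, the point $w=y\vee v'$ has $d(w)=2$ and $u(w)=4$. It lies on at most three lines of $G$. If $v=x$, this is because $w$ is live. Otherwise it is because $\bar w$ is a further cover.

If $\Lambda'$ is a component, then $w$ lies on $b+2$ lines, so $b=1$. If $\Lambda'$ is thin, its two points cannot both lie in thick components, since each would then lie on at least four lines. So one is isolated and lies on $b+2$ lines, and again $b=1$.

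In the remaining case $G$ is the Fano plane, $|\Lambda|=3$ and $b=3$. The component of $v$ in $B(v')$ is then a four-point line. The other $q-1\in\{1,2\}$ points of $B(v')$ are isolated. Let $v''$ be one of them.

* If $v\ne x$, then $q=3$ and $B(v)$ consists of three isolated points. Each of them has at least two lower covers. But $z=v\wedge v''$ has $A'(z)=\{v,v''\}$, so $d(z)=1$. This is a contradiction.
* If $v=x$, then $v''\in I$ has rank $n$ and $d(v'')\ge4$. If $\overline{v''}$ is isolated, then $A(v'')$ has a thin line avoiding $v'$. Otherwise, by $(*)$, it has a line of at least five points avoiding $v'$. Neither line can project into the Fano plane.

So $b=1$. Every $z\lessdot v$ now has $|A'(z)|=2$, and hence is join-irreducible. Thus $B(v)$ is a single line, contained in $A(v_0)$ for some $v_0$.

The interval $[v_0,v']$ is complemented. Since $b=1$, it is the product of $[v_0,v]$ and a two-element chain. Its atoms exhaust $A'(v_0)$, because $A'(v_0)/z\subseteq A'(z)$ has at most two points. So $v_0$ is bad and $v_0<v$. This descent cannot continue forever, which proves the claim.

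*Step 3: splitting.* By the claim, two covers in $I$ of a common element have their join in $I$. Filling in a grid of diamonds shows that $I$ is closed under all joins. So $I$ is an ideal, and it is a $1$-differential lattice.

The claim also shows that $A(p')$ is not a line. Hence the same conclusions hold for $I'=\{x:x\not\ge p'\}$. As $I\cap I'=\{0\}$, the join map $I\times I'\to L$ is a rank-preserving embedding.

Suppose its image contains all ranks up to $m$. An element of rank $m$ then has the same $d$, and so the same $u$, in both lattices. Hence the image contains rank $m+1$. By induction the map is onto. ∎

### 4.2. The Fibonacci case

In $Z(2)$ every $A(z)$ is a line, and its top $z^*$ satisfies $B(z^*)=A(z)$. The covers of $x$ are the elements $z^*$ with $z\lessdot x$, together with two join-irreducibles [S].

**Proposition 4.2.** If $A(p)$ and $A(p')$ are lines, then $L\cong Z(2)$ or $A(t)$ has no thick line.

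*Proof.* If every $A(x)$ is a line, then $L\cong Z(2)$ by Lemma 3.2(b). Otherwise choose $x$ of least rank $n\ge2$ such that $A(x)$ is not a line. Then $L$ agrees with $Z(2)$ through rank $n+1$. Put $d=d(x)$.

For $z\lessdot x$, all points of the line $A(z)$ are live. By Lemma 3.1(b), $\alpha(x,z^*)\ge u(z)-1=b(x,z^*)$. In particular, $z^*$ is live. As $\beta(x,z^*)=d-1$, equations (E) and (J) give
$$a(x,y)\ge d-1\quad\text{for all }y\in A(x).$$

*Case $d=1$.* Here $A(x)$ consists of three isolated points: $s=z^*$ and two live join-irreducibles. Put $m=u(z)\ge3$. By (K), the two join-irreducibles project into different components of $A(s)$, each with at least $m$ points. But $u(s)=m+2<2m$.

*Case $d\ge3$.* Each component has at least $d$ of the $d+2$ points, so there is only one. Each point lies on at most three lines. So $A(x)$ is the Fano plane and $d=5$.

Hence $x=v^{**}$, where $v$ has a unique lower cover $v_0$. The element $z=v_0^{**}\lessdot x$ has $m=u(z)\ge6$. Put $s=z^*$, and choose a line of $A(x)$ through $s$ that avoids both join-irreducibles. By (K), its top $w$ has $a(s,w)\ge m-1\ge5$.

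As $u(s)=m+2$, the point $w$ lies on at most three lines. One of them is the three-point line $A(x)/s$. So its component is that line or a Fano plane, and $a(s,w)\le4$. This is a contradiction.

*Case $d=2$.* Then $x=t$. Suppose $A(t)=\ell\oplus\{y\}$, where $\ell$ is a three-point line with top $t^\circ$. The line $\ell$ is free. Its points are live, by the first part of the proof and (J).

We may assume $s=p^*\in\ell$. The points of $A(p_i)\setminus\{s\}$ are join-irreducible and live. By Lemma 3.1(c) and (J), every point of $A(s)$ other than $s\vee y$ has $a\ge2$. There are five points, and $\{t^\circ,s\vee y\}$ is thin. Therefore
$$A(s)=(\text{four-point line})\oplus\{s\vee y\}.$$
By (E), the four points are live and $s\vee y$ is dead. By Lemma 3.1(b), $y$ is dead. So $\ell=\{p^*,p'^*,\tau\}$ with $\tau$ join-irreducible, and the displayed description also holds for $s=p'^*$.

The geometry $A(\tau)$ consists of three isolated points: $t^\circ$, $\tau\vee y$ and a live join-irreducible. Put $z=t^\circ\vee y$. By Lemma 3.1(c) and (J), the four points of $A(t^\circ)$ other than $z$ have $a\ge2$. Since $A(p^*)/t^\circ$ is a thin line through $z$,
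$$A(t^\circ)=(\text{four-point line})\oplus\{z\}.$$

Now $B(z)=\{t^\circ,\ p^*\vee y,\ p'^*\vee y,\ \tau\vee y\}$. So $A(z)$ consists of the four-point line $A(t^\circ)/z$ and two isolated points $w_1,w_2$.

For $s\in\{p^*,p'^*\}$ the point $s\vee y$ is dead. So $A(s\vee y)$ is a single line, and its top lies in $A(t^\circ)/z$. Thus $w_i$ can be perpendicular only to $\tau\vee y$, and (E) gives $b(z,w_i)\ge2$. Hence $w_1$ and $w_2$ are the tops of two different thick lines of $A(\tau\vee y)$. This is impossible, since $u(\tau\vee y)=4$. ∎

### 4.3. The remaining case

**Proposition 4.3.** If $A(p)$ and $A(p')$ are lines and $A(t)$ has no thick line, then $L\cong W(2)$.

*Proof.* Write $W=W(2)$, and suppose $L$ and $W$ are identified through rank $n+1$. By Lemma 3.2(b), it suffices to show that their lines agree in $A(x)$ for every $x$ of rank $n$. This holds by hypothesis for $x\in\{0,p,p',t\}$.

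In $W$, a thick line consists of the three up moves in one coordinate. A down move and an up move in the same coordinate are perpendicular exactly when they lead to the same vertex of the tree. Moves in different coordinates are perpendicular, with one exception: an outward down move in coordinate $i$ and an outward up move in coordinate $i+1$, when $g_i=1$.

Let $j$ be the first index with $\lfloor x_j\rfloor=0$. There are no moves in later coordinates. Free pairs obey two rules.

**(P1)** *If a free pair lies in coordinates $i<i'$, then both moves are outward and $i'=j$.*

If one move is inward, the matching down move is perpendicular to both. Suppose $i'<j$. If $x_j\ne0$, the inward down move in coordinate $j$ is perpendicular to both. If $x_j=0$, a suitable outward down move in coordinate $j-1$ is.

**(P2)** *If a free pair lies in a single coordinate $i$, then $x=(t_m,\dots,t_m,x_i,0,\dots)$ with $\lceil x_i\rceil=m-1$.*

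Indeed, every down move in another coordinate must be of the exceptional kind.

Call a thick line of $L$ in $A(x)$ *new* if it is not a line of $W$. Its points are pairwise free, and it meets at least two coordinates. By (P1), it consists of outward moves in coordinate $j$ and in one coordinate $i<j$. It contains two moves in one of these coordinates, so (P2) leaves two types.

* **Type I** (two moves in coordinate $j$). Here $x=(t_m,\dots,t_m,x_j,0,\dots)$ with $\lceil x_j\rceil=m-1$, and $i=1$.
* **Type II** (two moves in coordinate $i$). Here $x$ is as in (P2) and $j=i+1$. Also $\lfloor x_i\rfloor=1$, since otherwise the mixed pairs are not free.

A line of both types forces $x=t$. So every new line has three points. By (P1), a component in $L$ meets at most two coordinates, so it has fewer than seven points. Thus every component is an isolated point or a three-point line.

*Every thick line of $W$ is a line of $L$.* Suppose one is not. It is free, so $x$ is as in (P2). Let $y$ be its inward point. Since $y$ lies on no new line, $a_L(x,y)<a_W(x,y)$. We have
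$$y=(t_m,\dots,t_m,y_i,0,\dots),\qquad \lfloor y_i\rfloor\ge1,\quad \lceil y_i\rceil=m-1,$$
and $y\neq t$ because $x$ is not an atom.

The join-irreducibles of $W$ are the sequences $(t_l,\dots,t_l,w,0,\dots)$ with $\lfloor w\rfloor=0$ and $\lceil w\rceil=l\ge1$. None of them covers $y$. By Lemma 3.2(c), some $x'\lessdot y$ therefore has $a_L(x',y)>a_W(x',y)$.

So in $A(x')$ the point $y$ lies on a new line and is isolated in $W$. It is thus an outward move from the root. This forces $x'=(t_m,\dots,t_m,t_{m-2},0,\dots)$ with $m\ge3$, where $y$ moves the last nonzero coordinate. Either type of new line then requires $x'=t$, a contradiction.

*There are no new lines.* We now know that $a_L\ge a_W$ on all edges from rank $n$. The points of a new line are isolated in $W$, so the coordinates they move are at the root. Hence
$$x=(t_1,\dots,t_1,0,\dots)\ \text{ in Type I},\qquad x=(t_2,\dots,t_2,t_1,0,\dots)\ \text{ in Type II},$$
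with at least two nonzero coordinates.

Choose $y$ on the new line, in coordinate $1$ for Type I and in coordinate $j$ for Type II. Then $d(y)=3$ and $u(y)=5$. By Lemma 3.2(c), $y$ has a join-irreducible cover $w$ in $L$. By (J), $w$ lies on a thick line of $A(y)$.

In Type I, let $z\lessdot y$ be a down move in the last nonzero coordinate. The thick line of $A(z)$ in coordinate $1$ projects to a thick line of $A(y)$ avoiding $w$. But a five-point projective geometry cannot have two thick lines.

In Type II, $u(x)=6$, so the subspace $A(x)/y$ has four points. Then $w$ is the only point outside it, and so $w$ is isolated.

Both cases are contradictory, so the lines agree. ∎

**Proof of Theorem A(2).** Propositions 4.1–4.3 and Byrnes's theorem leave only the five listed lattices. The three products have $20$ elements of rank $4$, and $36$, $37$ and $38$ elements of rank $5$. The lattices $Z(2)$ and $W(2)$ have $29$ and $26$ elements of rank $4$. So the five are pairwise nonisomorphic. ∎

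## 5. Proof of Theorem B

We describe a rank by the sets of elements that its members cover, as in [SZ] and [DDSWY].

Take ranks $0,1,2$ of $Y^8$. Rank $1$ is $\{1,\dots,8\}$. Rank $2$ has $44$ elements: the $28$ pairs $\{i,j\}$, and two further covers of each $i$. Let $E$ be the set of $24$ pairs outside a fixed perfect matching. The nine covers of $i$ split into a set $E_i\subseteq E$ of six and a set $R_i$ of three.

For each $i$, choose three disjoint perfect matchings $\mu_\tau$ ($\tau\in R_i$) of the complete graph on $E_i$. Form sixteen blocks:

* the nine triples $\{\tau\}\cup e$ with $e\in\mu_\tau$;
* the six pairs in $E_i$ that lie in no $\mu_\tau$;
* the triple $R_i$.

Two elements of rank $2$ lie in exactly one block if they have a common lower cover, and in none otherwise. For each block, add an element of rank $3$ covering exactly that block.

Each member of $E$ now has the required $10$ upper covers. Each of the other four pairs has $8$ and needs $10$. Each of the remaining sixteen elements has $4$ and needs $9$. Supply these $88$ missing covers by new elements with a single lower cover.

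The differential axioms now hold below rank $3$, and rank $3$ has $128+88=216$ elements. Wagner's reflection construction [S, §6] extends any such partial poset to an infinite $8$-differential poset.

Every element of rank $3$ covers zero or two members of $E$. Hence
$$U_2\Big(\sum_{e\in E}e\Big)\equiv0\pmod 2.$$
Over $\mathbb Q$ the map $U_2$ is injective, since $DU_2=UD_2+8I$ is positive definite. So the cokernel of $U_2$ has $2$-torsion.

Suppose $DU_3+XI$ has a Smith form over $\mathbb Z[X]$. Shifting $X$ shows that $UD_3+XI$ has one too. Its diagonal entries are monic up to sign, so they are the invariant factors over $\mathbb Q[X]$.

The symmetric matrix $UD_3$ has size $216$ and rank $44$. Its largest eigenvalue multiplicity is therefore $172$, so exactly $44$ invariant factors equal $\pm1$. Setting $X=0$ and reducing modulo $2$ shows that $UD_3=U_2D_3$ has rank at least $44$ over $\mathbb F_2$. But $U_2$ has rank at most $43$ over $\mathbb F_2$. This is a contradiction. ∎

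**What remains open.** We do not know whether there are only countably many $r$-differential lattices for $3\le r\le6$, or whether the Miller–Reiner conjecture holds for $r=1$.
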